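\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{A globally convergent contraction mapping for a 1D inverse scattering
problem with nonsmooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficient $c$ of the equation $c(x)u_{tt}=u_{xx}$ is recovered from one
backscattered signal by a contraction mapping. The signal carries noise of
size $\delta$ in $L^2$. If $c$ has bounded variation, then the $L^1$ error
after $n$ steps from any starting point is $O(\theta^n+\delta)$ with
$\theta<1$. The order in $\delta$ and the observation time are optimal. If $c$
is only measurable and lies between two positive constants, then the iteration
still converges and recovers $\int_0^xc$ with error
$O((\ln(1/\delta))^{-1/2})$. In this class no method has a worst-case error of
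smaller order than $(\ln(1/\delta))^{-1}$, and no H\"older rate is possible in
$W^{r,1}$ for any $r<1$.
\end{abstract}

\noindent\textit{Key words}: 1D wave equation, contraction principle, global
convergence, bounded variation, logarithmic stability.

\noindent\textit{AMS subject classification}: 35R30, 35R25, 34A55

\section{Introduction}

We study the 1D Coefficient Inverse Problem (CIP) of Le, Klibanov, Nguyen,
Sullivan and Nguyen \cite{LKN}, in which a dielectric constant $c(x)$ is to be
found from a single time resolved echo. Their main result, Theorem 8.1 of
\cite{LKN}, gives an iteration based on a Carleman weight such that
\begin{equation}\label{old}
\|c_n-c^*\|_{H^1}^2\le (C/\lambda)^nE_0+C(\delta^2+\beta),
\qquad \beta\ge 2e^{-\lambda\alpha T}.
\end{equation}
Here $c^*$ is the true coefficient, $E_0$ is the initial error, $T$ is the
observation time, and $\lambda,\alpha$ are parameters of the weight. That
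theorem requires $c^*\in C^3$, a known $H^4$ bound for the wave field, and
noise which is small in an $H^4$ norm. A fixed point is not claimed, and the
term $\beta$ remains even for exact data. The computations in \cite{LKN} use
discontinuous coefficients and pointwise random noise, which the theorem does
not cover.

We remove these restrictions by using a different contraction, which has a
unique fixed point and needs no initial guess. The results are the following.
\begin{enumerate}
\item If $c^*$ has bounded variation and $\delta$ is the $L^2$ norm of the
noise, then $\|c_n-c^*\|_{L^1}\le C(\theta^n+\delta)$. The variation need not
be known, and $T$ may equal the two-way travel time. For $c^*\in C^3$ and
$H^1$ noise the same bound holds in $H^1$, so the term $\beta$ in \eqref{old}
disappears (Theorem 5.1).
\item If $c^*$ is merely measurable, the iteration converges with a
logarithmic error bound (Theorem 7.1).
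\item The first result cannot be extended to all measurable coefficients by
any method. Logarithmic errors are unavoidable even in $W^{r,1}$, $r<1$, and
the constant in item 1 must grow exponentially with the variation
(Theorem 8.1).
\end{enumerate}

Later versions of the Carleman contraction method, developed for other
equations, do have fixed points. They retain a Tikhonov term and a priori
bounds, see, e.g. \cite{Ng,NN}. For the 1D wave equation, well-posedness is
classical when the coefficient is in $H^1$ and the \emph{derivative} of our
data is measured in $L^2$ \cite{Sy,SWG}. Korpela, Lassas and Oksanen
\cite{KLO1,KLO2} gave direct regularization methods for $C^3$ wave speeds.
From a Neumann-to-Dirichlet step response with $L^2$ noise they obtain the rate
$\delta^{1/270}$ in $C^2$, and from operator data the rate $\delta^{1/54}$. The
latter estimate also underlies the recent paper \cite{HKLO}. Their data and
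norms differ from ours, so the exponents are not directly comparable. For
measurable coefficients, uniqueness belongs to the theory of Krein and de
Branges \cite{dB}, and stability in weak topologies goes back to \cite{BCL}. We
know of no earlier rate for this class, and of no earlier method with a
Lipschitz rate for coefficients of bounded variation.

Several of our tools are known. The linear equations of section 3 are of
Krein--Marchenko type. Their use for computing $\int_0^xc$ is due to Sondhi and
Gopinath \cite{SG}, and our passage from this integral to $c$ follows
\cite{KLO1}. Solving such equations by iteration, with or without damping, is
also known \cite{Ro,BKLS,Oy}, as is the link between layered media and Schur's
algorithm \cite{BB}. The new part is the error analysis for noisy data, which
\cite{LKN} lists as open for equations of this type. For bounded variation, the
error in $\int_0^xc$ splits into a linear term, which can be differentiated
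without loss, and a quadratic term. For measurable coefficients we prove a
quantitative form of de Branges' ordering theorem \cite[Theorem 35]{dB},
following the pattern of his proof. The lower bound combines a band gap, as in
the counterexamples to observability in \cite{CZ}, with a Chebyshev multilayer
\cite{Co}.

Section 2 poses the problem and section 3 reduces it to linear equations.
Section 4 describes the method, and section 5 proves its convergence for
coefficients of bounded variation. Sections 6 and 7 treat measurable
coefficients. Section 8 contains the lower bounds, and section 9 states what
remains open.

\section{Statements of Forward and Inverse Problems}

Fix $b>1$. Let $\mathcal A$ be the set of measurable functions $c$ on
$\mathbb R$ with $1\le c\le b$ and $c=1$ outside $(0,1)$. We translate the
setting of \cite{LKN} so that the receiver is at $0$ and the source is at
$-\varepsilon<0$. The forward problem is
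\[
c(x)u_{tt}=u_{xx},\qquad u(x,0)=0,\qquad u_t(x,0)=\delta(x+\varepsilon),
\]
and the data are $g(t)=2u(0,t+\varepsilon)-1$, $t>0$. From now on $\delta$
denotes the noise level.

\medskip\noindent\textbf{Coefficient Inverse Problem.} \emph{Let
$c^*\in\mathcal A$ have the data $g^*$. Approximate $c^*$, given $b$, a number
$\delta\in[0,1]$ and a real function $g^\delta$ with}
\begin{equation}\label{noise}
\|g^\delta-g^*\|_{L^2(0,T)}\le\delta .
\end{equation}

Unless stated otherwise, $C$ denotes positive constants depending only on $b$,
$T$ and the kernel $\varphi$ fixed in section 4.

A \emph{medium} is a positive measurable function $c$ such that $\ln c$ is
bounded, $c=1$ for $x<0$, and $c$ is constant for large $x$. Put
\[
\tau(x)=\int_0^x\sqrt c,\qquad m(x)=\int_0^xc .
\]
In terms of the travel time $a=\tau(x)$, define
\[
X(a)=\tau^{-1}(a),\quad M(a)=m(X(a)),\quad
\eta=M'=1/X'=\sqrt{c(X(a))},\quad \sigma=\tfrac12\ln\eta .
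\]
Let $V\in[0,\infty]$ be the total variation of $\sigma$ on $\mathbb R$, that
is, of $\frac14\ln c$. If $V<\infty$, we take $\sigma$ right continuous.

We use the Laplace transform $\hat f(s)=\int e^{-st}f(t)\,dt$. Let
$P(x,s),W(x,s)$ solve
\[
P_x=sW,\qquad W_x=scP,\qquad P(0,s)=W(0,s)=1 .
\]
They are entire in $s$, and for $x\ge0$
\begin{equation}\label{growth}
|P|,|W|\le e^{|s|(x+m(x))},\qquad P=1+sx+O(s^2),\qquad W=1+sm(x)+O(s^2).
\end{equation}
For $\Re s>0$ and any number $R$, the functions
\begin{equation}\label{pw}
p=P(x,-s)+RP(x,s),\qquad w=W(x,-s)-RW(x,s)
\end{equation}
satisfy $p_x=-sw$, $w_x=-scp$ and $Pw+Wp=2$. Moreover,
\begin{equation}\label{flux}
(\Re P\overline W)_x=(|W|^2+c|P|^2)\Re s,\qquad
(\Re p\overline w)_x=-(|w|^2+c|p|^2)\Re s .
\end{equation}
The \emph{reflection coefficient} $R=R(s)$ is the value for which $(p,w)$
decays as $x\to+\infty$. By \eqref{flux}, $\Re P\overline W>0$ and
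$\Re p\overline w>0$ for $x\ge0$. In particular, $|R|<1$. The function $R$ is
analytic, and it is real for real $s$. Since
$\hat u=e^{-s\varepsilon}p/(2s)$ for $x\ge-\varepsilon$, we have
\begin{equation}\label{ghat}
\hat g(s)=R(s)/s .
\end{equation}

\section{Linear Equations for the Functions $M$ and $X$}

In this section $P,W,p,w$ are evaluated at $x=X(a)$. Define $D,U,A,B$ by
\[
e^{\sigma}p=D+U,\quad e^{-\sigma}w=D-U,\quad
e^{\sigma}P=A+B,\quad e^{-\sigma}W=A-B .
\]
Then $|D|^2-|U|^2=\Re p\overline w$. At $a=0-$ we have $(D,U)=(1,R)$ and
$(A,B)=(1,0)$. Put
\begin{equation}\label{LJ}
L=\begin{pmatrix}e^{-sh}&0\\0&e^{sh}\end{pmatrix},\qquad
J(\rho)=\begin{pmatrix}\cosh\rho&\sinh\rho\\ \sinh\rho&\cosh\rho\end{pmatrix}.
\end{equation}
Across a homogeneous layer of travel time $h$, the column $(D,U)$ is
multiplied by $L$ and the column $(A,B)$ by $L^{-1}$. Across a jump of $\sigma$
of size $\rho$, both are multiplied by $J(\rho)$.

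\medskip\noindent\textbf{Lemma 3.1.} \emph{Let $c$ be a medium with
$V<\infty$, and let $a\ge0$. Then $|R|\le\tanh V$ and
$|U|\le|D|\le e^{V-a\Re s}$. The functions $e^{-sa}A$ and $e^{sa}B$ are Laplace
transforms of real measures $\nu_a^+$ on $[0,2a]$ and $\nu_a^-$ on $[-2a,0]$.
There is a measure $\nu$ of mass at most $e^V$ such that
$|\nu_a^+|+|\nu_a^-|\le\nu$ for all $a$.}

\medskip\noindent\textbf{Proof.} First let $\sigma$ be a step function. Behind
the last jump $U=0$. As we move back to $a=0-$, a layer does not increase
$|U/D|$, and a jump increases $\operatorname{artanh}|U/D|$ by at most $|\rho|$.
Hence $|R|\le\tanh V$. Since $|U|\le|D|$, a jump multiplies $|D|$ by at most
$e^{|\rho|}$. This gives the bound for $D$.

The column $(e^{-sa}A,e^{sa}B)$ is constant in each layer. At a jump located at
$a_j$ it is multiplied by
\[
\begin{pmatrix}\cosh\rho&e^{-2sa_j}\sinh\rho\\
e^{2sa_j}\sinh\rho&\cosh\rho\end{pmatrix}.
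\]
Induction gives $\nu_a^\pm$ and their supports. Replacing each $\rho$ by
$|\rho|$ produces positive majorants of $|\nu_a^\pm|$. They increase with $a$,
and the sum of their masses is multiplied by $e^{|\rho|}$ at each jump. Let
$\nu$ be the sum of the final majorants.

A general $\sigma$ is a uniform limit of step functions of variation at most
$V$ whose jumps lie in a fixed interval $[0,a_0]$. The corresponding functions
$P,W,R$ converge pointwise, and the measures $\nu$ converge weakly along a
subsequence. All assertions pass to the limit. $\square$

\medskip
Extend functions of $t$ by zero to $t<0$. For $g\in L^2(0,T)$ and $f$ of
bounded variation, put $\mathcal R_gf=g*df$, where the measure $df$ includes
the jump at $0$. Let $\|g\|_*\in[0,\infty]$ be the norm of $\mathcal R_g$ as an
operator in $L^2(0,T)$. It is a convex and lower semicontinuous function of
$g\in L^2(0,T)$. For $0<a\le T/2$ put
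\[
(H_a[g]f)(t)=(\mathcal R_gf)(2a-t),\qquad 0<t<2a .
\]
Let $\langle\cdot,\cdot\rangle$ be the scalar product in $L^2(0,2a)$. Since
$\langle H_a[g]f_1,f_2\rangle=(g*df_1*f_2)(2a)$, the operator $H_a[g]$ is
symmetric, and $\|H_a[g]\|\le\|g\|_*$. If $\hat g=R/s$ with $R$ bounded and
analytic for $\Re s>0$, then Plancherel's theorem gives $\|g\|_*\le\sup|R|$.

\medskip\noindent\textbf{Lemma 3.2.} \emph{Let $g$ be the data of a medium with
$V<\infty$. Then $\|g\|_*\le\tanh V$, and the solutions of
$(I\pm H_a[g])f_a^\pm=1$ satisfy}
\[
\langle f_a^+,1\rangle=a+M(a),\qquad \langle f_a^-,1\rangle=a+X(a).
\]
\emph{The measure $df_a^+$ has total variation at most $e^{2V}$.}

\medskip\noindent\textbf{Proof.} The first claim follows from Lemma 3.1 and
\eqref{ghat}. By Lemma 3.1, $W=e^\sigma(A-B)$ is the Laplace transform of a
measure $\mathsf w$ on $[-a,a]$ of total variation at most $e^{2V}$. Also
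$\int d\mathsf w=1$. Let $F(t)=\mathsf w((-\infty,t])$. By \eqref{pw} and
\eqref{ghat}, $w/s$ is the Laplace transform of
\[
1-F(-t)-(g*\mathsf w)(t).
\]
Since $e^{sa}w$ is bounded for $\Re s>0$, the Paley--Wiener theorem shows that
this function vanishes for almost all $t<a$. Thus $f_a^+(t)=F(t-a)$ solves
$(I+H_a[g])f_a^+=1$. By \eqref{growth},
\[
\langle f_a^+,1\rangle=\int(a-t)\,d\mathsf w(t)=a+\partial_sW|_{s=0}=a+M(a).
\]
The same argument with $P,p$ in place of $W,w$ gives $f_a^-$. $\square$

\medskip
The next lemma controls the part of the error which is linear in the noise.

\medskip\noindent\textbf{Lemma 3.3.} \emph{Let $c\in\mathcal A$, $V<\infty$ and
$\psi\in L^2(0,T)$. Put $E(a)=\langle H_a[\psi]f_a^+,f_a^+\rangle$ for
$0<a\le T/2$, and $E(a)=0$ for $a\le0$. Then $E\in H^1(-\infty,T/2)$ and}
\[
\|E'\|_{L^2}\le Ce^{2V}\|\psi\|_{L^2(0,T)} .
\]
\emph{If $c\in C^1(\mathbb R)$, $\psi\in H^1(0,T)$ and $\psi(0)=0$, then
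$\|E'\|_{H^1}\le C_1\|\psi\|_{H^1(0,T)}$, where $C_1$ depends also on
$\|c\|_{C^1}$.}

\medskip\noindent\textbf{Proof.} After extending $\psi$ beyond $T$ and
approximating, we may assume $\psi\in C_0^\infty(0,\infty)$. The formula for
$f_a^+$ in the last proof gives
\[
E(a)=\frac1{2\pi i}\int_{\Re s=1}\hat\psi(s)\,W^2\,\frac{ds}{s},
\]
and this integral vanishes at $a=0$. We have
\[
\partial_a(W^2/s)=2\eta PW=2\eta(A^2-B^2),\qquad
\partial_a(PW)=2s(A^2+B^2).
\]
Therefore
\begin{align*}
E'(a)/\eta(a)&=2(\psi*\nu_a^+*\nu_a^+)(2a)-2(\psi*\nu_a^-*\nu_a^-)(-2a),\\
(E'/\eta)'(a)&=4(\psi'*\nu_a^+*\nu_a^+)(2a)+4(\psi'*\nu_a^-*\nu_a^-)(-2a),
\end{align*}
and $E'(0+)=0$. Majorize $\nu_a^\pm$ by $\nu$, which does not depend on $a$,
and apply Young's inequality. $\square$

\section{Numerical Method}

\subsection{The iteration}

Let $\tilde g$ be an approximation of the data with
$\kappa:=\|\tilde g\|_*<1$, and write $H_a=H_a[\tilde g]$. Choose any
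$f_0\in L^2(0,T)$. For $0<a\le T/2$, start from $f_0^\pm=f_0|_{(0,2a)}$ and set
\begin{equation}\label{iter}
f_{n+1}^\pm=1\mp H_af_n^\pm ,
\end{equation}
\[
M_n(a)=2\langle f_n^+,1\rangle-\langle(I+H_a)f_n^+,f_n^+\rangle-a,\qquad
X_n(a)=2\langle f_n^-,1\rangle-\langle(I-H_a)f_n^-,f_n^-\rangle-a .
\]
Each map in \eqref{iter} is a contraction of the whole space $L^2(0,2a)$ with
ratio at most $\kappa$. Let $\tilde f^\pm$ be the fixed points, and put
$\tilde M=\langle\tilde f^+,1\rangle-a$ and
$\tilde X=\langle\tilde f^-,1\rangle-a$. Then
$\tilde M-M_n=\langle(I+H_a)(\tilde f^+-f_n^+),\tilde f^+-f_n^+\rangle$, and
similarly for $\tilde X-X_n$. Hence
\begin{equation}\label{itererr}
|\tilde M-M_n|,\ |\tilde X-X_n|\le
2\kappa^{2n}\Big(\|f_0\|_{L^2}+\frac{\sqrt T}{1-\kappa}\Big)^2 .
\end{equation}

\subsection{The function $\tilde g$}

The measured signal may have $\|g^\delta\|_*=\infty$. We use one of two
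corrections.

\medskip\noindent\textbf{Choice A} (for coefficients of bounded variation).
\emph{Let $\tilde g$ minimize $\|\cdot\|_*$ on the ball
$\{g:\|g-g^\delta\|_{L^2(0,T)}\le\delta\}$.} This is a convex problem, and a
minimizer exists by weak compactness.

\medskip\noindent\textbf{Choice B} (for arbitrary coefficients, $\delta>0$).
\emph{Let $N=\lceil\delta^{-1/2}\rceil$, $h_0=T/N$ and
$\beta=2\sqrt T\delta/h_0$. Let $\Pi$ be averaging over the cells
$[jh_0,(j+1)h_0)$. Put $\tilde g=(1+2\beta)^{-1}\Pi g^\delta$.}

\subsection{The function $c_n$}

Fix $\varphi\in C_0^\infty(0,1)$ with $\int\varphi=1$ and
$\int t\varphi(t)\,dt=0$, and let $\varphi_h(t)=h^{-1}\varphi(t/h)$. Put
$M_n(a)=a$ for $a\le0$. On $[0,T/2]$ define
\[
v_n=M_n*\varphi_h',\qquad \eta_n=\min\{2\sqrt b,\max\{1/2,v_n\}\},\qquad
\xi_n(a)=\int_0^a\frac{dt}{\eta_n(t)} .
\]
Finally, set $c_n(\xi_n(a))=\eta_n(a)^2$, and continue $c_n$ by its last value
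for $x>\xi_n(T/2)$.

\section{Contraction Mapping and Global Convergence}

Functions attached to $c^*$ carry an asterisk.

\medskip\noindent\textbf{Theorem 5.1} (global convergence for bounded
variation). \emph{Let $c^*\in\mathcal A$, let $V<\infty$ be the variation of
$\frac14\ln c^*$, and let $T\ge2\tau^*(1)$.}

\emph{1. Assume \eqref{noise} and use Choice A. Then $\kappa\le\tanh V$. Put
$\theta=\max\{\kappa,1/2\}$ and $h=\delta+\theta^n$. For all $f_0$ and $n$,}
\begin{equation}\label{main}
\|c_n-c^*\|_{L^1(0,1)}\le Ce^{7V}\big(\delta+(1+\|f_0\|_{L^2}^2)\theta^n\big).
\end{equation}

\emph{2. Assume in addition that $c^*\in C^3(\mathbb R)$ and
$\|g^\delta-g^*\|_{H^1(0,T)}\le\delta$. In Choice A, minimize over the set
$\{g:\|g-g^\delta\|_{H^1}\le\delta,\ g(0)=0\}$, and take
$h=(\delta+\theta^n)^{1/2}$. Then}
\begin{equation}\label{mainH}
\|c_n-c^*\|_{H^1(0,1)}\le C_1\big(\delta+(1+\|f_0\|_{L^2}^2)\theta^n\big),
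\end{equation}
\emph{where $C_1$ depends also on $\|c^*\|_{C^3}$.}

\medskip\noindent\textbf{Remarks 5.1.}

1. \emph{The noise assumption of \cite{LKN} implies that of part 2, up to a
constant, by the trace theorem. For exact data $c_n\to c^*$. Grouping $j$ steps
into one gives the arbitrarily small ratio $\theta^j$, as in \eqref{old}.}

2. \emph{The order $\delta$ in \eqref{main} is optimal. Indeed, one layer of
fixed thickness with $\sigma=\mu$ has $\|g\|_{L^2}\le2\mu\sqrt T$, while
$\|c-1\|_{L^1}$ is of order $\mu$. The condition on $T$ is optimal because the
data on $(0,T)$ do not depend on the medium beyond the travel time $T/2$.}

\medskip\noindent\textbf{Proof of Theorem 5.1.} The function $g^*$ belongs to
the set over which we minimize. For part 2, note that $g^*\in C^1[0,T]$ and
$g^*(0)=0$ when $c^*\in C^3$ \cite[Lemma 2.1]{LKN}. By Lemma 3.2,
$\kappa\le\tanh V$, so $(1-\kappa)^{-1}\le e^{2V}$. The function
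$\psi=\tilde g-g^*$ has norm at most $2\delta$, in $L^2$ for part 1 and in
$H^1$ for part 2.

Let $f=f_a^+$ be the function of Lemma 3.2 for $c^*$, and let $y=H_a[\psi]f$.
Then $\|y\|_{L^2}\le2e^{2V}\delta$ and $1=(I+H_a)f-y$. Substituting this twice
in $\langle(I+H_a)^{-1}1,1\rangle$, we obtain
\[
\tilde M(a)=M^*(a)-E(a)+\langle(I+H_a)^{-1}y,y\rangle ,
\]
where $E$ is the function of Lemma 3.3. Together with \eqref{itererr}, this
gives
\[
M_n=M^*-E+Z_n,\qquad
\sup|Z_n|\le Ce^{6V}\big(\delta^2+(1+\|f_0\|^2)\theta^{2n}\big)
\]
on $(-\infty,T/2]$. Consequently,
\begin{equation}\label{split}
v_n-\eta^*=(\eta^**\varphi_h-\eta^*)-E'*\varphi_h+Z_n*\varphi_h' .
\end{equation}
Denote $\epsilon_n=\delta+(1+\|f_0\|^2)\theta^n$.

\emph{Part 1.} The $L^1(0,T/2)$ norms of the three terms in \eqref{split} are
at most $CVh$, $Ce^{2V}\delta$ and $Ch^{-1}\sup|Z_n|$. Truncation does not
increase $|v_n-\eta^*|$. Hence
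\[
\omega:=\|\eta_n-\eta^*\|_{L^1(0,T/2)}\le Ce^{6V}\epsilon_n,\qquad
\sup|\xi_n-X^*|\le2\omega .
\]
Changing variables, we get
\[
\int_0^{\xi_n(T/2)}|c_n-c^*|\,dx\le
2\int_0^{T/2}\big(|\eta_n^2-(\eta^*)^2|+|c^*(X^*)-c^*(\xi_n)|\big)\,da .
\]
The last difference is at most the variation of $c^*$ on
$[X^*(a)-2\omega,X^*(a)+2\omega]$. By Fubini's theorem, the right side is at
most $C(1+V)\omega$. Since $X^*(T/2)\ge1$, the rest of $(0,1)$ has length at
most $2\omega$. This proves \eqref{main}.

\emph{Part 2.} Here constants depend also on $\|c^*\|_{C^3}$. Since
$\int t\varphi=0$, the $H^1(0,T/2)$ norms of the terms in \eqref{split} are at
most $Ch^2$, $C\delta$ and $Ch^{-2}\sup|Z_n|$. Thus
$\|v_n-\eta^*\|_{H^1}\le C\epsilon_n$. If $\sup|v_n-\eta^*|\le1/2$, then
$\eta_n=v_n$. Otherwise $\epsilon_n\ge C^{-1}$, and we use
$\|\eta_n\|_{H^1}\le C+\|v_n\|_{H^1}$. In both cases
$\|\eta_n-\eta^*\|_{H^1}\le C\epsilon_n$ and
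$\sup|\xi_n-X^*|\le C\epsilon_n$. Now
\[
c_n'(\xi_n)=2\eta_n^2\eta_n',\qquad (c^*)'(X^*)=2(\eta^*)^2(\eta^*)',
\]
and $(c^*)'$ is Lipschitz. This gives the required bound on
$(0,\xi_n(T/2))$. On the rest of $(0,1)$ we have $c_n'=0$, and $c_n-1$, $c^*-1$
and $(c^*)'$ are all $O(\epsilon_n)$. $\square$

\section{A Stability Estimate Without Smoothness}

Put $C_0=b+2$ and $\Omega_K=\{s:|s|<K,\ \Re s>0\}$. In the next theorem only
one of the two coefficients has to be bounded.

\medskip\noindent\textbf{Theorem 6.1.} \emph{Let $c\in\mathcal A$ have the
reflection coefficient $R$. Let $\tilde c$ be positive and integrable on
$[0,\tilde x]$, with $\tilde x+\tilde m(\tilde x)\le C_0$. Let $\tilde R$ be
analytic for $\Re s>0$ and real for real $s$, with $|\tilde R|\le1$. Assume
that the functions \eqref{pw} built from $\tilde c$ and $\tilde R$ satisfy
$\Re\tilde p\,\overline{\tilde w}>0$ at $\tilde x$ for $\Re s>0$. If $K\ge1$ and
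$|R-\tilde R|\le e^{-2C_0K}$ in $\Omega_K$, then}
\[
|\tilde m(\tilde x)-m(\tilde x)|\le CK^{-1/2},\qquad C=C(b).
\]

\subsection{Auxiliary facts}

Write $\gamma=|s|/\Re s$. A function $Z$ is \emph{positive real} if it is
analytic with $\Re Z>0$ for $\Re s>0$, and real for real $s$. By Herglotz's
theorem,
\[
Z(s)=\mu_\infty s+\int_{\mathbb R}\frac{s\,d\mu(k)}{s^2+k^2},
\]
where $\mu_\infty\ge0$ and $\mu$ is an even positive measure. If $Z$ is bounded
in $\Omega_K$, then $d\mu=\pi^{-1}\Re Z(ik)\,dk$ on $(-K,K)$. The kernel is a
nonnegative combination of $s$ and $\bar s$, and
$|s^2+k^2|\ge(|s|^2+k^2)/\gamma$. Hence
\begin{equation}\label{pr}
|Z(s)|\le\gamma\Re Z(s),\qquad |Z(s)|\le\gamma Z(|s|).
\end{equation}

For $\phi$ bounded and analytic in $\Omega_K$ and real for real $s$, put
\[
\Lambda[\phi](s)=\phi(s)-\frac1\pi\int_{-K}^K\frac{s\,\Re\phi(ik)}{s^2+k^2}\,dk .
\]
The real part of the subtracted term is a Poisson integral. Hence
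$|\Re\Lambda[\phi]|\le2\sup|\phi|$, and $\Re\Lambda[\phi]$ vanishes on the
vertical diameter. By reflection, $\Lambda[\phi]$ extends to an odd analytic
function in $|s|<K$. The Borel--Carath\'eodory inequality gives
\begin{equation}\label{BC}
|\Lambda[\phi](s)|\le\frac{4|s|}{K-|s|}\sup_{\Omega_K}|\phi| .
\end{equation}
If $Z$ is positive real and bounded in $\Omega_K$, then
$\Lambda[Z]'(0)=\mu_\infty+\int_{|k|\ge K}k^{-2}d\mu$. Therefore
\begin{equation}\label{tail}
0\le\Lambda[Z]'(0)\le2Z(K)/K .
\end{equation}

We also use the Carleman--Tsuji estimate \cite[Theorem III.67]{Ts} in the
following form. Let $v\ge0$ be continuous and subharmonic near $|z|\le t_1$.
Let $\vartheta(t)$ be the angular measure of $\{v>0\}$ on the circle $|z|=t$,
with $\vartheta(t)=\infty$ if $v>0$ on the whole circle. Then, with an absolute
constant,
\begin{equation}\label{tsuji}
v(0)\le C\max_{|z|=t_1}v\cdot
\exp\Big(-\pi\int_0^{t_1/2}\frac{dt}{t\vartheta(t)}\Big).
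\end{equation}

\noindent\textbf{Lemma 6.1.} \emph{Let $G_1,G_2$ be even and analytic near
$|\zeta|\le\rho$, with $G_j(0)=1$ and $|G_j|\le e^\Gamma$, where $\Gamma\ge1$.
If}
\[
\min_j|G_j(\zeta)|\le C_2(1+|\zeta|^{1/2})/|\Re\zeta| ,
\]
\emph{then $\rho^2\le C\Gamma$, where $C$ depends only on $C_2$.}

\medskip\noindent\textbf{Proof.} The functions
$v_j(z)=\ln^+|2G_j(\sqrt z)|$ are subharmonic, and $v_j(0)=\ln2$. On a circle
$|z|=t\ge1$, they are both positive only on a set of angular measure at most
$Ct^{-1/4}$. So, for $t\ge t_0(C_2)$, either
$\vartheta_1+\vartheta_2\le2\pi+Ct^{-1/4}$, or one $\vartheta_j$ is infinite
and the other is at most $Ct^{-1/4}$. In both cases
\[
\pi/\vartheta_1+\pi/\vartheta_2\ge2-Ct^{-1/4}.
\]
We may assume $\rho^2\ge2t_0$. Multiplying the estimates \eqref{tsuji} for
$v_1$ and $v_2$ with $t_1=\rho^2$, we get
$(\ln2)^2\le C\Gamma^2\rho^{-4}$. $\square$

\subsection{Proof of Theorem 6.1}

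Choose $x\ge0$ with $x+m(x)=\tilde x+\tilde m(\tilde x)$. Functions without a
tilde are evaluated at $x$, and those with a tilde at $\tilde x$. Then
\[
\tilde x-x=m-\tilde m=\pm\ell,\qquad \ell\ge0 .
\]
Since $m$ is Lipschitz, it suffices to prove $\ell\le CK^{-1/2}$. By
\eqref{growth}, $P,W,\tilde P,\tilde W$ are bounded by $e^{C_0K}$ for
$|s|\le K$.

\emph{Step 1. Pointwise bounds.} The functions $Y_1=W/P$ and $Y_2=w/p$ are
positive real. Since $Pw+Wp=2$, so are
\[
pP=\frac2{Y_1+Y_2},\qquad wW=\frac2{Y_1^{-1}+Y_2^{-1}} .
\]
The same holds with tildes. By \eqref{pr},
$|Y_1|+|Y_2|\le\gamma|Y_1+Y_2|$. Therefore
\begin{equation}\label{wr}
|Pw|,\ |Wp|,\ |\tilde P\tilde w|,\ |\tilde W\tilde p|\le2\gamma .
\end{equation}
For real $s>0$ we have $\partial_xY_1=s(c-Y_1^2)$ with $Y_1=1$ at $x=0$, and
$\partial_xY_2=-s(c-Y_2^2)$ with $Y_2=1$ for $x\ge1$. Thus
$1\le Y_1,Y_2\le\sqrt b$, and
\begin{equation}\label{diag}
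pP,\ wW\le\sqrt b\qquad\text{for real }s>0 .
\end{equation}

\emph{Step 2. Four analytic functions.} Put
\[
\Delta=\tilde P-P,\qquad
q=\Delta(-s)+R\Delta(s)=\tilde p-p+(R-\tilde R)\tilde P,\qquad
\Lambda_+=\Lambda[p\Delta],\qquad \Lambda_-=\Lambda[Pq].
\]
For almost every real $k$, the real bilinear form
$[z_1,z_2]=\Re(\bar z_1z_2+R(ik)z_1z_2)$ on $\mathbb C$ is symmetric and
nonnegative. At $s=ik$,
\[
\Re(pP)=[P,P],\qquad \Re(p\Delta)=\Re(Pq)=[P,\Delta],\qquad
\Re(q\Delta)=[\Delta,\Delta].
\]
Let
\[
d=\frac1\pi\int_{-K}^K[\Delta,\Delta]\,\frac{dk}{k^2}\ge0 .
\]
Since $q\Delta=O(|s|^2)$, the number $d$ is finite and
$\Lambda[q\Delta]'(0)=-d$. Apply $\Lambda[\cdot]'(0)$ to the identity
\[
pP+p\Delta+Pq+q\Delta=\tilde p\tilde P+(R-\tilde R)\tilde P^2 .
\]
The last term is bounded by $1$ in $\Omega_K$. By \eqref{BC}, \eqref{tail} and
\eqref{diag},
\[
\Lambda_+'(0)+\Lambda_-'(0)\ge d-C/K .
\]
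On the other hand, $\Lambda_+-\Lambda_-=P(-s)\Delta(s)-P(s)\Delta(-s)$. By
\eqref{growth}, its derivative at $0$ is $2(\tilde x-x)$. Hence
\begin{equation}\label{low}
\Lambda_\pm'(0)\ge\pm(\tilde x-x)+d/2-C/K .
\end{equation}
By the Cauchy--Schwarz inequality, the integral term in $\Lambda_\pm(s)$ has
modulus at most $\gamma\,((pP)(|s|))^{1/2}(|s|d)^{1/2}$. Using \eqref{pr} and
\eqref{diag}, we obtain in $\Omega_K$
\begin{equation}\label{up}
|\Lambda_+|\le|p\tilde P|+C\gamma\big(1+\sqrt{|s|d}\big),\qquad
|\Lambda_-|\le|P\tilde p|+C\gamma\big(1+\sqrt{|s|d}\big).
\end{equation}
Repeat the construction with $W,w,-R$ in place of $P,p,R$. It gives functions
$\Lambda_\pm^\circ$ and a number $d^\circ\ge0$ such that
\begin{equation}\label{lowd}
(\Lambda^\circ_\pm)'(0)\ge\pm(\tilde m-m)+d^\circ/2-C/K,
\end{equation}
\begin{equation}\label{upd}
|\Lambda_+^\circ|\le|w\tilde W|+C\gamma\big(1+\sqrt{|s|d^\circ}\big),\qquad
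|\Lambda_-^\circ|\le|W\tilde w|+C\gamma\big(1+\sqrt{|s|d^\circ}\big).
\end{equation}

\emph{Step 3. Application of Lemma 6.1.} If $\tilde x\ge x$, take
$(\Lambda_1,\Lambda_2)=(\Lambda_+,\Lambda_-^\circ)$. Otherwise take
$(\Lambda_1,\Lambda_2)=(\Lambda_-,\Lambda_+^\circ)$. Put $d_1=d$ and
$d_2=d^\circ$. We may assume $\ell\ge C/K$ with $C$ large. Then \eqref{low} and
\eqref{lowd} give
\[
\Lambda_j'(0)\ge(\ell+d_j)/2,\qquad j=1,2 .
\]
By \eqref{wr}, the products $|p\tilde P|\,|W\tilde w|$ and
$|P\tilde p|\,|w\tilde W|$ are at most $4\gamma^2$. So \eqref{up} and
\eqref{upd} show that at each $s\in\Omega_K$, for at least one $j$,
\[
\Big|\frac{\Lambda_j(s)}{s\Lambda_j'(0)}\Big|
\le C\,\frac{1+\sqrt{|s|d_j}}{(\ell+d_j)\Re s}
\le C\,\frac{1+\sqrt{|s|\ell}}{\ell\Re s}.
\]
Let $G_j(\zeta)=\Lambda_j(s)/(s\Lambda_j'(0))$, where $\zeta=\ell s$. These
functions are even, and $G_j(0)=1$. By \eqref{BC}, $|G_j|\le Ce^{2C_0K}$ for
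$|\zeta|\le K\ell/2$. Lemma 6.1 now gives $(K\ell)^2\le CK$. $\square$

\section{Global Convergence for Measurable Coefficients}

\noindent\textbf{Theorem 7.1} (global convergence without smoothness).
\emph{Let $c^*\in\mathcal A$ be arbitrary. Assume \eqref{noise} with
$0<\delta\le\delta_0(b,T)$, and use Choice B. Then
$\kappa\le1-\sqrt\delta/C$. The limits $\tilde X,\tilde M$ of $X_n,M_n$ are
continuous and strictly increasing. Define $\tilde m$ by
$\tilde m(\tilde X(a))=\tilde M(a)$, and put
$x_\delta=\min\{1,\tilde X(T/2)\}$. Then}
\begin{equation}\label{log}
\max_{0\le x\le x_\delta}\Big|\tilde m(x)-\int_0^xc^*\Big|
\le\frac{C}{\sqrt{\ln(1/\delta)}} .
\end{equation}
\emph{If $T\ge2\sqrt b$, then $x_\delta\ge1-C/\sqrt{\ln(1/\delta)}$. If
$T\ge2\tau^*(1)$, then $x_\delta\to1$ as $\delta\to0$.}

\medskip\noindent\textbf{Remarks 7.1.}

1. \emph{By \eqref{itererr}, $X_n$ and $M_n$ are within $\delta$ of their limits
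after $C\delta^{-1/2}\ln((2+\|f_0\|)/\delta)$ steps.}

2. \emph{Let $T\ge2\tau^*(1)$ and $h=(\ln(1/\delta))^{-1/4}$. By \eqref{log} and
Lebesgue's differentiation theorem, $(\tilde m(x)-\tilde m(x-h))/h\to c^*(x)$
for almost all $x\in(0,1)$ as $\delta\to0$. Thus the coefficient itself is
recovered.}

\medskip\noindent\textbf{Proof of Theorem 7.1.} \emph{Step 1. The corrected
data.} For the analysis only, extend $g^\delta$ by $g^*$ to $t>T$, and extend
$\tilde g$ by the formula of Choice B. Let $\tilde g_j$ be the values of
$\tilde g$ on the cells, and let $z=e^{-sh_0}$. Then
\[
\tilde R(s):=s\hat{\tilde g}(s)=\phi(z),\qquad
\phi(z)=(1-z)\sum_{j\ge0}\tilde g_jz^j .
\]
Define $\phi^*$ in the same way from $\Pi g^*$. The cell averages of
$g^\delta-g^*$ have $\ell^1$ norm at most $\beta/2$. Hence
$|(1+2\beta)\phi-\phi^*|\le\beta$ in the unit disc.

Let $\mathcal R$ be the contraction of $L^2(0,\infty)$ which multiplies Laplace
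transforms by the reflection coefficient $R^*$ of $c^*$. On functions which are
constant on the cells, $\Pi\mathcal R$ commutes with the shift by $h_0$ and
multiplies Laplace transforms by $\phi^*(z)$. Therefore $|\phi^*|\le1$. Since
$\beta$ is of order $\sqrt\delta$,
\[
\kappa\le\sup|\phi|\le\frac{1+\beta}{1+2\beta}\le1-\frac{\sqrt\delta}{C}.
\]
Let $\mathcal R^\dagger$ be the adjoint of $\mathcal R$, and let
$e_s(t)=e^{-\bar st}$. Then $\mathcal R^\dagger e_s=\overline{R^*(s)}e_s$ and
$\Pi\mathcal R^\dagger\Pi e_s=\overline{\phi^*(z)}\,\Pi e_s$. By Poincar\'e's
inequality,
\[
|\phi^*(z)-R^*(s)|\,\|\Pi e_s\|\le\|e_s-\Pi e_s\|\le h_0|s|\,\|e_s\| .
\]
Thus $|\tilde R-R^*|\le3\beta+2h_0|s|$ if $h_0|s|\le1/2$. Put
$K=\ln(1/\delta)/(8C_0)$. For small $\delta$ we obtain
\begin{equation}\label{close}
|\tilde R-R^*|\le\delta^{1/4}=e^{-2C_0K}\quad\text{in }\Omega_K .
\end{equation}

\emph{Step 2. A layered coefficient with these data.} Apply Schur's algorithm
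to $\phi_0=\phi$:
\[
\tanh\rho_j=-\phi_j(0),\qquad
\phi_{j+1}=\frac1z\,\frac{\phi_j+\tanh\rho_j}{1+\phi_j\tanh\rho_j}.
\]
Each $\phi_j$ is analytic in the unit disc, with $\sup|\phi_j|<1$. Let
$\tilde c$ be the layered coefficient whose function $\sigma$ jumps by $\rho_j$
at the travel time $jh_0/2$, $j\ge0$. By \eqref{LJ}, the solution \eqref{pw}
built from $\tilde c$ and $\tilde R$ has $U/D=\phi_j(z)$ just before the $j$-th
jump. Hence $\Re\tilde p\,\overline{\tilde w}>0$ at all interfaces, and
everywhere by \eqref{flux}.

The numbers $\rho_0,\dots,\rho_{N-1}$ determine the first $N$ Taylor
coefficients of $\phi$, by induction from the recursion. So the medium having
only these $N$ jumps has the data $\tilde g$ on $(0,T)$. By Lemma 3.2,
$\tilde X$ and $\tilde M$ are the functions $X$ and $M$ of $\tilde c$ on
$[0,T/2]$. In particular, $\tilde m(x)=\int_0^x\tilde c$.

\emph{Step 3. The estimates.} We have $x+\tilde m(x)\ge2\tilde\tau(x)$, and the
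total travel time of $\tilde c$ is infinite. Hence there is $x_0$ with
$x_0+\tilde m(x_0)=C_0$. By \eqref{close} and Theorem 6.1,
\[
|\tilde m-m^*|\le\omega:=CK^{-1/2}\quad\text{on }[0,x_0].
\]
If $x_0\le1$, then $b+2\le1+b+\omega$, which is false for small $\delta$. This
proves \eqref{log}.

Suppose $x_\delta<1$, so that $T=2\int_0^{x_\delta}\sqrt{\tilde c}$. By the
Cauchy--Schwarz inequality,
$T^2/4\le x_\delta\tilde m(x_\delta)\le bx_\delta+\omega$. If $T\ge2\sqrt b$,
this gives $x_\delta\ge1-\omega$. Also, for every positive $\chi\in C^1[0,1]$,
integration by parts gives
\[
T\le\int_0^{x_\delta}(\chi\tilde c+\chi^{-1})
\le\int_0^{x_\delta}(\chi c^*+\chi^{-1})+2\|\chi\|_{C^1}\omega .
\]
Suppose that $x_\delta\le x_1<1$ along a sequence $\delta\to0$. Pass to the
limit, and then let $\chi$ approximate $(c^*)^{-1/2}$. We get
$T\le2\tau^*(x_1)<2\tau^*(1)$. This proves the last assertion. $\square$

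\section{Lower Bounds for All Methods}

\noindent\textbf{Theorem 8.1.} \emph{Let $N$ be odd and
$0<\mu\le\frac15\ln b$. There are step functions $c_\pm\in\mathcal A$ with
$0\le\sigma_\pm\le17\mu/16$ and $V\le5\mu N$ such that, for every $T$,}
\[
\|g_+-g_-\|_{L^2(0,T)}\le8\sqrt T\,e^{8\mu}e^{-\mu N/4},\qquad
\max_{[0,1]}|m_+-m_-|\ge\frac{\mu}{24N}.
\]

\noindent\textbf{Proof.} Each coefficient consists of $3N$ layers of travel
time $h=1/(3N)$. In the first $2N$ layers $\sigma$ takes the values
$\mu,0,\mu,0,\dots$. In the last $N$ layers
$\sigma=\mu\pm\omega_1,\dots,\mu\pm\omega_N$, where
$\max|\omega_j|=\epsilon:=\mu/16$. The stated bounds for $\sigma_\pm$ and $V$
hold, and $c_\pm\in\mathcal A$.

Let $s=ik$, $\vartheta=kh$ and $q=\cosh(\mu/2)$. Products of the matrices
\eqref{LJ} then have the form
\[
\mathcal T=\begin{pmatrix}\bar z_1&\bar z_2\\ z_2&z_1\end{pmatrix},\qquad
|z_1|^2-|z_2|^2=1,\qquad \|\mathcal T\|=\|\mathcal T^{-1}\|=|z_1|+|z_2| .
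\]

\emph{Step 1. The first $2N$ layers.} Their matrix is
$\mathcal M=(LJ(-\mu)LJ(\mu))^N$. Half the trace of one period equals
$1-2\cosh^2\mu\,\sin^2\vartheta$. Since $\cosh\mu\ge q^2$, this is at most
$1-2q^2=-\cosh\mu$ when $q|\sin\vartheta|\ge1$. Hence
\begin{equation}\label{gap}
\|\mathcal M\|\ge e^{\mu N}\qquad\text{if }q|\sin\vartheta|\ge1 .
\end{equation}

\emph{Step 2. The choice of $\omega$.} Put
\[
S(\omega)=J(-\omega_N)LJ(\omega_N-\omega_{N-1})L\cdots LJ(\omega_1).
\]
Then $\|S(\omega)\|\le e^{2\epsilon N}$. Conjugation by
$\operatorname{diag}(1,-1)$ turns $S(\omega)$ into $S(-\omega)$. So the
diagonal entries are even in $\omega$, and the lower left entry
$Q_\omega(\vartheta)$ is odd in $\omega$. This entry is a real linear
combination of $e^{i(N-2j)\vartheta}$, $0\le j\le N$, and it vanishes at
$\vartheta=0$. Such functions form a real space of dimension $N$. As $N$ is
odd, this space contains $iT_N(q\sin\vartheta)$, where $T_N$ is the Chebyshev
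polynomial.

By the Borsuk--Ulam theorem, a continuous odd map from the boundary of the cube
$[-\epsilon,\epsilon]^N$ to $\mathbb R^{N-1}$ has a zero. Thus we can choose
$\omega$ so that $Q_\omega$ is a multiple of $iT_N(q\sin\vartheta)$. Since
$|Q_\omega(\pi/2)|\le e^{2\epsilon N}$ and $T_N(q)=\cosh(\mu N/2)$,
\begin{equation}\label{cheb}
|Q_\omega(\vartheta)|\le2e^{2\epsilon N-\mu N/2}\qquad
\text{if }q|\sin\vartheta|\le1 .
\end{equation}

\emph{Step 3. The data.} The last $N$ layers have the matrices
$S_\pm=J(-\mu)S(\pm\omega)J(\mu)$. They satisfy
\[
\|S_\pm\|\le\Sigma:=e^{2\mu+2\epsilon N},\qquad
\|S_+-S_-\|\le2e^{2\mu}|Q_\omega| .
\]
The reflection coefficients are determined by
$S_\pm\mathcal M(1,R_\pm)^{\top}=t_\pm\mathbf e$, where
$\mathbf e=(1,0)^{\top}$. The form of the matrices gives
$|t_\pm|\le\min\{1,2/\|S_\pm\mathcal M\|\}$. Since $\det\mathcal M=1$,
\[
|R_+-R_-|=|t_+t_-|\,|\det(S_+^{-1}\mathbf e,S_-^{-1}\mathbf e)|
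\le|t_+t_-|\,\Sigma\,\|S_+-S_-\| .
\]
If $q|\sin\vartheta|\le1$, this is at most $4e^{4\mu}e^{4\epsilon N-\mu N/2}$
by \eqref{cheb}. Otherwise $|t_\pm|\le2\Sigma e^{-\mu N}$ by \eqref{gap}, and
the bound is $8\Sigma^4e^{-2\mu N}$. In both cases
$|R_+-R_-|\le8e^{8\mu}e^{-\mu N/4}$. By the maximum principle this holds for
$\Re s>0$. The bound for the data follows, because $g=\mathcal R_g1$ and so
$\|g\|_{L^2}\le\sqrt T\|g\|_*$.

\emph{Step 4. The coefficients.} In the last $N$ layers, at equal travel times,
\[
M_+-M_-=e^{2\mu}d(a),\qquad X_+-X_-=-e^{-2\mu}d(a),
\]
where $d'=2\sinh2\omega_j$ in the $j$-th of these layers. Across a layer with
$|\omega_j|=\epsilon$, the function $d$ changes by at least $4\epsilon h$.
Hence $|d(a)|\ge2\epsilon h=\mu/(24N)$ for some $a$. The two differences have
opposite signs and $m_-$ increases. Therefore
$|m_+(X_+)-m_-(X_+)|\ge|M_+-M_-|\ge\mu/(24N)$. $\square$

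\medskip\noindent\textbf{Corollary 8.1.} \emph{Consider any method for the CIP,
with any $T$. Measure its error by
$\max_{[0,1]}|\int_0^x(c_{\rm comp}-c^*)|$ or by the larger quantity
$\|c_{\rm comp}-c^*\|_{L^1}$.}
\begin{enumerate}
\item \emph{For small $\delta$, its worst-case error on $\mathcal A$ is at
least $C^{-1}/\ln(1/\delta)$.}
\item \emph{Let $0<r<1$. For small $\delta$, its worst-case error on
$\{c\in\mathcal A:\|c-1\|_{W^{r,1}}\le1\}$ is at least
$C_r^{-1}(\ln(1/\delta))^{-(1+r)/(1-r)}$.}
\item \emph{If its error on $\{c\in\mathcal A:V\le V_0\}$ is at most
$\mathcal L\delta$ for all $\delta$, then $\mathcal L\ge C^{-1}e^{V_0/21}$ for
large $V_0$.}
\end{enumerate}

\noindent\textbf{Proof.} If $\|g_+-g_-\|_{L^2}\le\delta$, then $g^\delta=g_+$
is admissible for both $c_+$ and $c_-$. So the method errs by at least
$\mu/(48N)$ for one of them. For item 1, take $\mu=\frac15\ln b$ and $N$ of
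order $\ln(1/\delta)$. For item 3, take the same $\mu$ and the largest odd $N$
with $5\mu N\le V_0$. For item 2, note that
\[
\int|c_\pm(x+t)-c_\pm(x)|\,dx\le C\mu\min\{1,N|t|\}.
\]
Hence $\|c_\pm-1\|_{W^{r,1}}\le C_r\mu N^r$. Take $\mu=\mu_0N^{-r}$ with a small
constant $\mu_0$, and $N^{1-r}$ of order $\ln(1/\delta)$. $\square$

\section{Concluding Remarks}

The CIP of \cite{LKN} can be solved by a globally convergent contraction with
no smoothness assumption. For coefficients of bounded variation the error is
linear in the $L^2$ noise, and the constant necessarily grows exponentially
with the variation. On the scale $W^{r,1}$, every $r<1$ allows only
logarithmic rates.

One question is not settled here. For $T\ge2\sqrt b$, the best possible
worst-case error for $\int_0^xc$ on $\mathcal A$ lies between constant
multiples of $(\ln(1/\delta))^{-1}$ and $(\ln(1/\delta))^{-1/2}$. We do not know
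the exact exponent. Our results are analytical: we have not tested the method
numerically, and we make no new claim about the Carleman weighted scheme of
\cite{LKN} itself.

\end{document}
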